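# Streaming periodicity with wildcards and mismatches in space linear in k

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute all periods of a length-$n$ stream with $k$ wildcards in two passes and $O(k\log n\log(2n/k))$ bits, together with a valid assignment to the wildcards for each period. Over polynomial-size alphabets this is optimal for that task. Periods up to $n/2$ are computed in one pass and $O(k\log^2 n)$ bits. The best previous bounds were $O(k^3\log^3 n)$ and $O(k^2\log^3 n)$, respectively. For periods up to $\gamma n$ with $\gamma<1/3$, one pass and $O(k\log n+\log^2 n)$ bits suffice, which is optimal for $\log n\le k\le n^{1-\varepsilon}$. All the algorithms also compute periods with $k$ mismatches.

## 1. Introduction

Let $S=S[0..n)$ be a string over $\{1,\dots,\sigma\}\cup\{\bot\}$, where $2\le\sigma\le n^{O(1)}$ and $\bot$ is the wildcard. Let $1\le p<n$.

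* $p$ is a **wildcard-period** if some assignment of letters to the wildcards gives a string with period $p$. A *witness* is such an assignment. In this problem $S$ has at most $k$ wildcards.
* $p$ is a **$k$-period** if $S[i]\ne S[i+p]$ for at most $k$ indices $i<n-p$, with $\bot$ treated as an ordinary letter. The *witness* is the list of these mismatches $(i,S[i],S[i+p])$.

The parameters $1\le k\le n$ are known in advance, and $S$ is read from left to right. The answer must be computable from the memory left after the last pass. A word has $O(\log n)$ bits, $\tilde O$ hides factors polylogarithmic in $n$, and "w.h.p." means with probability at least $1-n^{-c}$ for any chosen constant $c$.

### Previous results

Ergün, Jowhari and Sağlam [1] compute the exact period in $O(\log^2 n)$ bits. They also show that one pass needs $\Omega(n)$ bits if the period is unrestricted.

Ergün, Grigorescu, Sadeqi Azer and Zhou [3] compute all wildcard-periods in two passes, $O(k^3\log^9 n)$ bits and $\tilde O(k^2)$ amortized time per letter. They remark that using [5] lowers the space to $O(k^3\log^3 n)$. They state a one-pass lower bound of $\Omega(k\log n)$ for $k=o(\sqrt n)$ and error probability $1/n$. The same authors gave an $O(k^4\log^9 n)$ bound for $k$-periods [2]; a gap in its proof is pointed out in [4].

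The best one-pass result is due to El Ghazi and Starikovskaya [4]. They compute all $k$-periods $p\le n/2$, with witnesses, in $O(k^2\log^3 n)$ bits and $\tilde O(k)$ amortized time per letter. The same bounds follow for wildcards.

### New results

Theorems 1–3 hold both for wildcard-periods and for $k$-periods. Each algorithm takes $\tilde O(k)$ amortized time per letter. Given any $p$ in the stated range, its final memory decides in $\tilde O(k)$ time whether $p$ is a period and, if so, returns a witness. In particular, all periods in the range can be listed within the same resources.

**Theorem 1.** All periods can be computed w.h.p. in two passes and $O(k\log n\log(2n/k))$ bits.

**Theorem 2.** All periods $p\le n/2$ can be computed w.h.p. in one pass and $O(k\log^2 n)$ bits.

**Theorem 3.** Fix $\gamma<1/3$. All periods $p\le\gamma n$ can be computed in one pass and $O(k\log n+\log^2 n)$ bits, with all answers simultaneously correct with probability at least $0.99$. With two passes, the same holds for every fixed $\gamma<1/2$.

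**Theorem 4.** For any number of passes and success probability $2/3$:

* (a) For $k\le n/4$, computing all periods of either kind with witnesses needs $\Omega(k\log\sigma\log(n/k))$ bits.
* (b) Fix $\gamma\in(0,1]$ and $\varepsilon>0$. For $\lceil1/\gamma\rceil\le k\le n^{1-\varepsilon}$, computing all wildcard-periods $p\le\gamma n$ needs $\Omega(k\log n)$ bits, even without witnesses and with $\sigma=2$.

| Task | Previous | This paper |
|---|---|---|
| All periods, two passes | $O(k^3\log^3 n)$ [3] | $O(k\log n\log(2n/k))$ |
| $p\le n/2$, one pass | $O(k^2\log^3 n)$ [4] | $O(k\log^2 n)$ |
| $p\le\gamma n$, $\gamma<1/3$, one pass | $O(k^2\log^3 n)$ [4] | $O(k\log n+\log^2 n)$ |

Theorem 1 is therefore optimal when $\sigma=n^{\Theta(1)}$ and $k\le n/4$. Theorem 3 is optimal for $\log n\le k\le n^{1-\varepsilon}$, even if only the list of wildcard-periods is required. For that list alone, Theorems 1 and 2 are within a factor $O(\log n)$ of Theorem 4(b). We do not close this last gap.

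### Techniques and credit

To test $p$ it suffices to have sketches of the prefixes of lengths $p$, $n-p$ and $n$. Three ingredients come from Clifford, Kociumaka and Porat [5]: the moment sketch, its use on prefixes of doubling lengths, and the fact that overlapping $k$-mismatch occurrences can be encoded in $O(k)$ words by a majority argument. Their structure replays occurrences in order; see also [6], which applies it to approximate squares. We need random access, so Section 3 gives a self-contained construction. Theorem 1 then follows quickly.

The one-pass results need further ideas. For Theorem 2 we show that $O(\log n)$ of the prefixes of length $n-p$, chosen online, suffice to reconstruct all that are needed. For Theorem 3 we start matching at a random position, which lets the sketch sizes form a geometric series. We then recover every period from a single approximate one.

## 2. Preliminaries

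### Wildcards reduce to mismatches

Each wildcard takes part in at most two mismatches, so a wildcard-period is a $2k$-period. Also, $p$ is a wildcard-period exactly when every residue class modulo $p$ contains at most one letter other than $\bot$.

A class without a mismatch is constant. In any other class, every letter that occurs appears in some mismatch. So the mismatch list of a $2k$-period decides whether it is a wildcard-period. Together with the wildcard positions, which take $k$ words, it also yields an assignment. The list likewise decides the weaker notion used in [4], which only asks that every mismatch involve $\bot$.

It therefore suffices to prove Theorems 1–3 for $k$-periods.

### Polynomials

Put $\bot=0$ and replace each letter $a$ by the integer $a+(2\sigma+1)a^2$. Two distinct letters then have difference
$$(a-a')\bigl(1+(2\sigma+1)(a+a')\bigr).$$
Reducing this modulo $2\sigma+1$ reveals $a-a'$, and division then reveals $a+a'$. So a nonzero difference determines both letters.

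The *weight* $\|A\|$ of a polynomial or function is its number of nonzero coefficients or values. Define
$$F_t=\sum_{i<t}S[i]x^i,\qquad D(u,v,\ell)=\sum_{0\le i<\ell}(S[v+i]-S[u+i])x^i .$$
Then
$$D(u,v,\ell)=x^{-v}(F_{v+\ell}-F_v)-x^{-u}(F_{u+\ell}-F_u).\tag{1}$$
Thus $p$ is a $k$-period if and only if $\|D(0,p,n-p)\|\le k$, and this polynomial gives the witness. *Time $t$* is the moment when $t$ letters have been read.

### Sketches

We use Reed–Solomon syndrome encoding and decoding, as implemented in [5].

**Fact 5.** Let $K=O(n)$, and let $Q=n^{O(1)}$ be a prime larger than $2n$ and $2K$. For a vector $v\in\mathbb F_Q^{2n}$ of weight at most $K$, the moments $\sum_i v_i i^j$, $0\le j\le2K$, can be computed from the nonzero entries of $v$. Conversely, $v$ can w.h.p. be recovered from these moments. Both operations take $\tilde O(K)$ time and $O(K)$ words.

Take $Q$ to be a sufficiently large polynomial in $n$, and choose $\rho,\rho'\in\mathbb F_Q^*$ independently and uniformly. The sketch of *strength* $K$ is
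$$\operatorname{sk}A=\bigl(A(\rho\exp y)\bmod y^{2K+1},\ A(\rho')\bigr)\in\mathbb F_Q[y]/(y^{2K+1})\times\mathbb F_Q ,$$
where $\exp y$ is the truncated exponential series. A sketch takes $O(K)$ words and can be truncated to any lower strength.

The map $\operatorname{sk}$ is a ring homomorphism, and ring operations take $\tilde O(K)$ time. At most $n^2$ field elements have multiplicative order at most $n$. Hence w.h.p. $\operatorname{sk}(x^N-1)$ is invertible for all $1\le N\le n$. The element $\operatorname{sk}x$ is always invertible.

Let $A=\sum a_ix^i$ have degree less than $2n$ and integer coefficients of magnitude less than $Q/2$. The first component of $\operatorname{sk}A$ gives the moments of the vector $(a_i\rho^i)_i$. To *decode* $A$, apply Fact 5 with a time limit and check the result against $A(\rho')$. A wrong result passes the check with probability $O(n/Q)$. So w.h.p. decoding returns $A$ if $\|A\|\le K$, and otherwise reports that the weight is larger.

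Every sketch computed below is the true sketch of a specified polynomial. With an error-free decoder, the polynomials that get decoded do not depend on $\rho,\rho'$. There are polynomially many of them, including those for all possible queries. By a union bound, **we assume from now on that every decoding is correct.**

At time $t$ we always hold $\operatorname{sk}F_t$. We use (1) in two ways:

* the four prefix sketches let us decode $D(u,v,\ell)$;
* three of them and a known $D(u,v,\ell)$ of weight $O(K)$ give the fourth.

## 3. Storing overlapping occurrences

### 3.1 Shifts of a cyclic word

For $f:\mathbb Z_N\to\mathbb Z$, write $(\nabla_sf)(i)=f(i+s)-f(i)$.

**Lemma 6 (shift dictionary).** Let $N\le n$, and let $b:\mathbb Z_N\to\mathbb Z$ be an unknown function with polynomially bounded values. There is an $O(K)$-word structure with two operations.

* *Insert* a pair $(s,\nabla_sb)$ with $\|\nabla_sb\|\le K$.
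* *Query* $s$. The answer is either "fail" or the true $\nabla_sb$, which then has weight at most $K$. An inserted $s$ never fails.

Each operation takes $\tilde O(K)$ time, plus $\tilde O(NK)$ time overall.

*Proof.* Write $\delta_s=\nabla_sb$, and regard $s=0$ as inserted. The key identity is
$$\nabla_r\delta_s=\nabla_s\delta_r .$$

Let $r$ have order $h$ in $\mathbb Z_N$. The map $i\mapsto i+r$ splits $\mathbb Z_N$ into cycles of length $h$, and $\nabla_rf$ determines $f$ up to one additive constant per cycle. If $\|\nabla_rf\|=O(K)$, sorting its support along the cycles describes $f$, up to these constants, as a step function with $O(K)$ steps.

We use two ways of choosing the constants. One makes the sum on each cycle zero. The other minimizes the weight, with a fixed rule for ties; call its result $I_r(\nabla_rf)$. Both give zero on cycles without steps. In $\tilde O(K)$ time we can list either solution or find that its weight exceeds $K$.

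If $\|f\|\le K$, then $f-I_r(\nabla_rf)$ has weight at most $2K$ and is constant on cycles. Hence, for inserted $r$ and $s$,
$$\delta_s-I_r(\nabla_s\delta_r)\ \text{ is constant on cycles and nonzero on at most }2K/h\text{ of them.}\tag{2}$$

*What is stored.* We keep the greatest common divisor $d$ of $N$ and the inserted shifts. We keep an inserted *pivot* $r$ of maximum order $h$, together with $\delta_r$.

While $h\le4K$, we also keep one inserted *representative* $s'$ of each order seen so far, with its correction (2) stored as one constant per affected cycle. This lets us reconstruct $\delta_{s'}$. There are at most $h$ representatives, so they take $h\cdot O(1+K/h)=O(K)$ words.

When $h$ increases, we reconstruct and re-encode the representatives one at a time. Orders divide $N$, and $N$ has at most $2\sqrt N$ divisors. So there are at most $4N$ re-encodings in total.

*Query when $h\le4K$.* Fail unless some representative $s'$ has the same order as $s$. In that case $s$ and $s'$ generate the same subgroup, so $\delta_s$ sums to zero on every $s'$-cycle. Thus $\delta_s$ is the zero-sum solution of $\nabla_{s'}f=\nabla_s\delta_{s'}$. Return it if its weight is at most $K$, and otherwise fail.

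*Query when $h>4K$.* Compute $f=I_r(\nabla_s\delta_r)$. Return $f$ if $d\mid s$, $\|f\|\le K$, and $f$ sums to zero on every class modulo $d$. Otherwise fail. If $s$ was inserted, then $f=\delta_s$ by (2), and the checks pass.

Conversely, suppose the checks pass. The function $g=\delta_s-f$ is invariant under shifting by $r$. For every inserted $s'$, the function
$$\nabla_{s'}g=\nabla_s\delta_{s'}-\nabla_{s'}f$$
is also $r$-invariant and has weight at most $4K<h$, so it vanishes. Therefore $g$ is constant on each class modulo $d$. Both $\delta_s$ and $f$ sum to zero on each such class, so $g=0$. ∎

### 3.2 Frames

A **frame** on $[\alpha,\beta)$ with **step** $N$, where $1\le N\le\beta-\alpha$, consists of
$$E=D(\alpha,\alpha+N,\beta-\alpha-N),\qquad \operatorname{sk}F_\alpha,\qquad \operatorname{sk}F_{\alpha+N}.$$
Its *weight* is $\|E\|$. Its *base word* is the $N$-periodic function $b$ that agrees with $S$ on $[\alpha,\alpha+N)$. The base word is not stored. Put $B_t=\sum_{0\le i<N}b(t+i)x^i$.

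**Lemma 7.** Suppose that the frame and all supplied differences have weight $O(K)$, and that sketches have strength $\Theta(K)$. Each of the following takes $\tilde O(K)$ time and $O(K)$ words.

* (a) If $[u,u+N)$ and $[v,v+N)$ lie in $[\alpha,\beta)$, then $D(u,v,N)$ gives $\nabla_{v-u}b$. Its weight is at most $\|D(u,v,N)\|+2\|E\|$.
* (b) If $[u,u+\ell)$ and $[v,v+\ell)$ lie in $[\alpha,\beta)$, then $\nabla_{v-u}b$ gives the weight of $D(u,v,\ell)$. It gives the polynomial itself if that weight is $O(K)$.
* (c) For $t\in[\alpha,\beta]$, each of $\operatorname{sk}F_t$ and $\operatorname{sk}B_t$ gives the other. For $u,v\in[\alpha,\beta]$, $\operatorname{sk}F_u$ and $\nabla_{v-u}b$ give $\operatorname{sk}F_v$.
* (d) If $N\le\ell\le\beta-\alpha$, then $g=D(\alpha,\alpha',\ell)$ gives $D(\alpha',\alpha'+N,\ell-N)$, of weight at most $\|E\|+2\|g\|$. Together with $\operatorname{sk}F_{\alpha'}$, it gives a frame on $[\alpha',\alpha'+\ell)$ with step $N$.

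*Proof.* Let $R(i)=S[i]-b(i)$ on $[\alpha,\beta)$. This vanishes on the first $N$ positions, and $R(i+N)-R(i)=E_{i-\alpha}$. Along the classes modulo $N$, it is therefore a known step function with $\|E\|$ steps in total. In particular, it has at most $\|E\|$ nonzero values among any $N$ consecutive positions. We have
$$S[v+i]-S[u+i]=(\nabla_{v-u}b)(u+i)+R(v+i)-R(u+i).$$
This proves (a). It also proves (b), because the right side has $O(K)$ nonzero constant pieces along the classes modulo $N$.

For (c), periodicity of $b$ gives
$$(x^N-1)(F_t-F_\alpha)=x^tB_t-(F_{\alpha+N}-F_\alpha)+(x^N-1)\sum_{\alpha\le i<t}R(i)x^i .$$
The last term telescopes to an explicit polynomial of weight at most $2\|E\|$. Since $\operatorname{sk}(x^N-1)$ and $\operatorname{sk}x$ are invertible, the first claim follows. The second follows from $B_v-B_u=\sum_{i<N}(\nabla_{v-u}b)(u+i)x^i$.

For (d), the required coefficients are $E_i+g_{i+N}-g_i$. Equation (1), applied to the first $N$ coefficients of $g$, gives $\operatorname{sk}F_{\alpha'+N}$. ∎

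### 3.3 The occurrence store

Fix a pattern $S[c..c+m)$. Call $t$ a *$K$-occurrence* if $D_t:=D(c,t,m)$ has weight at most $K$. Its *record* is $(D_t,\operatorname{sk}F_t)$, with a sketch of strength $\Theta(K)$.

**Lemma 8 (store).** Records of $K$-occurrences lying among $m$ consecutive positions can be inserted, in increasing order, into an $O(K)$-word structure. A query $t$ returns the true record or fails, and it never fails for an inserted $t$. Each operation takes $\tilde O(K)$ time, plus $\tilde O(mK)$ time overall.

*Proof.* Keep the record of the first occurrence $t_1$. When the second occurrence $t_2$ arrives, set $N=t_2-t_1<m$. The polynomial $D(t_1,t_2,m)=D_{t_2}-D_{t_1}$ gives a frame on $[t_1,t_2+m)$ with step $N$ and weight at most $2K$. Keep this initial frame, and let $b$ be its base word.

When a later occurrence $t$ arrives, compute $g=D(t_1,t,m)=D_t-D_{t_1}$. Applied to the initial frame, Lemma 7(a) gives $\nabla_{t-t_1}b$, of weight at most $6K$. Insert it into a shift dictionary with threshold $6K$.

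Lemma 7(d), applied to the initial frame, gives $S[i+N]-S[i]$ for $i\in[t,t+m-N)$. The initial frame gives these differences for $i\in[t_1,t_1+m)$. Since $t<t_1+m$, we obtain an extended frame on $[t_1,t+m)$ with base word $b$ and weight at most $8K$. Keep only the latest extended frame.

A query outside the range of inserted positions fails. For any other query $t\ne t_1$, ask the dictionary for $\nabla_{t-t_1}b$. Parts (b) and (c) of Lemma 7, applied to the longest stored frame, give $D(t_1,t,m)$ and $\operatorname{sk}F_t$. Finally $D_t=D_{t_1}+D(t_1,t,m)$. Fail if the dictionary fails, if $\|D(t_1,t,m)\|>2K$, or if $\|D_t\|>K$. ∎

## 4. Two passes

Fix a threshold $K$, and use sketches of strength $K$. Say that $p\ge1$ is **alive** at time $t\ge p$ if $\|D(0,p,t-p)\|\le K$. A shift that is not alive never becomes alive again.

The next structure *tracks* a set of prefix lengths. It tracks each *standard* length $K,2K,4K,\dots$ from the time that length is reached. We may start tracking another length $m$ whenever we hold $\operatorname{sk}F_m$.

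**Lemma 9 (prefix oracle).** With $L$ tracked lengths, $O(K(L+1))$ words and $\tilde O(K(L+1))$ amortized time per letter suffice to support the following requests at time $t$. Each request takes $\tilde O(K)$ time, and returns the true value or fails.

* Request $\operatorname{sk}F_p$. This succeeds if $p$ is alive.
* Request $D(0,p,m)$ for a tracked $m\le t-p$. This succeeds if $p$ is alive and tracking of $m$ began before time $p+m$.

*Proof.* Keep the first $K$ and the latest $K$ letters. Together with $\operatorname{sk}F_t$, they answer all requests with $t-p\le K$.

For each tracked $m$, keep $\operatorname{sk}F_m$. For each block $[jm,(j+1)m)$, use one store for the $K$-occurrences of $S[0..m)$ that start in the block. Discard this store after time $(j+3)m$. Thus $O(1)$ stores per length exist at any time.

If $t-p>K$, let $m'$ be the standard length with $m'<t-p\le2m'$. To answer a request for $\operatorname{sk}F_p$, query the store for $m'$.

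The stores are filled as follows. At time $t$, for each tracked $m<t$, put $p=t-m$ and request $\operatorname{sk}F_p$. If this succeeds, decode $D(0,p,m)$ by (1). If its weight is at most $K$, insert the record.

If $p$ is alive at time $t$, it was alive at time $p+m'<t$. By induction on time, it was inserted for length $m'$. So the first kind of request succeeds.

For the second kind, query the store for $m$ if $t-p\le2m$. Otherwise $m'>m$, and we truncate $D(0,p,m')$.

Each length $m$ uses $O(n/m)$ stores in total, which gives the time bound. ∎

**Proof of Theorem 1.** In the first pass, run the oracle with $K=k$ and the $O(\log(2n/k))$ standard lengths. Save $\operatorname{sk}F_{n-m}$ for each standard $m$. Keep the oracle's state at time $n$.

In the second pass, at each time $\ell$ with $k<\ell<n$, put $p=n-\ell$ and request $\operatorname{sk}F_p$. This succeeds if $p$ is a $k$-period. We also hold $\operatorname{sk}F_\ell$ and $\operatorname{sk}F_n$, so we can decode $D(0,p,\ell)$. This finds every $k$-period $p<n-k$ with its witness.

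It remains to retain the answers. Let $p=n-\ell$ be such a period, and let $m$ be the standard length with $m<\ell\le2m$. Then $\ell-m\in[1,m]$ is a $k$-occurrence of $S[n-m..n)$. Its difference polynomial consists of the last $m$ coefficients of $D(0,p,\ell)$, negated, and (1) gives $\operatorname{sk}F_{\ell-m}$. Insert this record into one additional store for $m$.

On a query $p$, the oracle supplies the first $m$ coefficients of $D(0,p,\ell)$, and the additional store supplies the last $m$. These cover the whole polynomial. If either request fails, $p$ is not a $k$-period. Queries with $\ell\le k$ are answered from the first and last $k$ letters.

The total space is $O(k\log(2n/k))$ words. ∎

## 5. One pass up to $n/2$: proof of Theorem 2

Run the oracle with $K=2k$, and also track every power of two from the time it is reached. At time $n$ the oracle supplies $\operatorname{sk}F_p$ for every $k$-period $p$. What we must recover is $\operatorname{sk}F_{n-p}$. At each time, the oracle is updated before the steps below.

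### The scan

Maintain integers $\beta$ and $q$, initially $0$ and $1$, together with $\operatorname{sk}F_\beta$. At time $\beta+q$, test whether $q$ is alive by requesting $\operatorname{sk}F_q$ and decoding $D(0,q,\beta)$. A failed request means that $q$ is not alive.

* If $q$ is alive, we have obtained a frame on $[0,\beta+q)$ with step $q$ and weight at most $2k$. Make it the current frame, and set $\beta\leftarrow\beta+q$.
* Otherwise *reject* $q$, and set $q\leftarrow q+1$.

In both cases the next test lies in the future. The first test succeeds, and from then on the current frame is on $[0,\beta)$. A $k$-period is never rejected, so $q$ never exceeds any $k$-period.

Let $h$ be a power of two. If $h$ is rejected, let $z_h$ be the time of rejection, and save the current frame as $\Phi_h$. This frame is on $[0,\beta_h)$, where $\beta_h=z_h-h$. At time $z_h$, start tracking both $z_h$ and $\beta_h$.

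If $h$ is never rejected, put $z_h=\infty$, and let $\Phi_h$, on $[0,\beta_h)$, be the final frame. In either case the step of $\Phi_h$ is at most $h$.

### Candidates

For $1\le p\le n/2$, let $e(p)=n-2p$. The **phase** of $p$ is the least power of two $h$ with $e(p)<z_h$. It is known at time $n-p$, because $n-p>e(p)$.

At time $n-p$, make these requests:

* $D(0,p,z_{h/2})$, if $h>1$;
* $D(0,p,h)$, if $h\le e(p)$.

Call $p$ a **candidate** if every request made returns a polynomial of weight at most $k$. The requested lengths are at most $e(p)=(n-p)-p$. So by Lemma 9, every $k$-period $p\le n/2$ is a candidate.

Candidates appear in order of increasing $e(p)$. **In each phase, keep only the first two candidates and the most recent one.** For each of them keep $p$, $\operatorname{sk}F_{n-p}$ and, if it was requested, $D(0,p,h)$.

There are $O(\log n)$ tracked lengths, saved frames and kept candidates. Each takes $O(k)$ words, for a total of $O(k\log^2 n)$ bits.

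**Lemma 10.** Distinct candidates $p,p'$ of phase $h$ satisfy $|e(p)-e(p')|>h$.

*Proof.* This is clear for $h=1$. Let $h>1$ and $z=z_{h/2}$, and suppose that $0<q=p'-p\le h/2$. Both $p$ and $p'$ are $k$-occurrences of $S[0..z)$. For all but at most $2k$ indices $i<z-q$, we therefore have
$$S[i]=S[p'+i]=S[p+q+i]=S[q+i].$$
So $q$ is alive at time $z$. But every $q\le h/2$ has been rejected by that time, a contradiction. ∎

### Answering a query

Let $p\le n/2$ be a $k$-period of phase $h$. If it was kept, we have $\operatorname{sk}F_{n-p}$ already. Otherwise it appeared strictly after the second candidate $p_0$ of its phase, and strictly before the last one.

Let $N\le h$ be the step of $\Phi_h$. Lemma 10, applied to the first two candidates, gives $e(p_0)>h$. Hence $D(0,p_0,h)$ was saved, and
$$p<p_0<p_0+N\le n-p_0<n-p.\tag{3}$$
Lemma 10, applied to $p$ and the last candidate, gives
$$e(p)+h<z_h.\tag{4}$$

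*Step 1: obtain a frame with step $N$ and weight $O(k)$ that covers $[p,n-p)$.*

If $\beta_h\ge n-p$, use $\Phi_h$. This case includes $z_h=\infty$, because the scan ends with $\beta+q>n$ and $q\le p$.

Otherwise $\beta_h<n-p$ and $h$ was rejected, so $h<p$. Tracking of $\beta_h$ therefore began at time $\beta_h+h<\beta_h+p$. At time $n$, the oracle returns $D(0,p,\beta_h)$ and $\operatorname{sk}F_p$. Lemma 7(d) turns $\Phi_h$ into a frame on $[p,p+\beta_h)$ of weight at most $4k$. By (4), $\beta_h>e(p)$, so this frame covers $[p,n-p)$.

*Step 2: move the saved sketch.* Let $b$ be the base word of the frame from Step 1. The oracle supplies $D(0,p,h)$. By truncation we know
$$D(p,p_0,N)=D(0,p_0,N)-D(0,p,N),$$
which has weight at most $2k$. By (3), both windows lie in the frame, so Lemma 7(a) gives $\nabla_{p_0-p}b$.

The positions $n-p_0$ and $n-p$ differ by the same amount, $p_0-p$. By (3), Lemma 7(c) applies to them. It turns the saved $\operatorname{sk}F_{n-p_0}$ into $\operatorname{sk}F_{n-p}$.

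We can now decode $D(0,p,n-p)$ by (1).

For an arbitrary query $p\le n/2$, run the same procedure. Answer "no" if a request fails, or if a required range or weight condition does not hold. We have shown that this never happens for a $k$-period. If it does not happen, every step is an exact identity applied to true data, so the final decoding gives the correct answer. A query takes $\tilde O(k)$ time. ∎

## 6. Optimal space: proof of Theorem 3

Let $m=\lfloor\gamma n\rfloor$, which we may assume is positive, and let $W=n-3m=\Theta(n)$. Constants in this section may depend on $\gamma$. Unless stated otherwise, sketches have strength $K=Ck$ for a sufficiently large constant $C$.

### Stage 1: find one approximate period

Choose an integer $a\in[0,W)$ uniformly at random. For $0\le j\le J=\lceil\log_2m\rceil$, set
$$m_j=\min(2^j,m),\qquad k_j=\lceil200\,k\,m_j/W\rceil .$$
Then $k_J=O(k)$, $k_{j+1}\le2k_j$, and $\sum_jk_j=O(k+\log n)$. Save $\operatorname{sk}F_a$ and $\operatorname{sk}F_{a+m}$. For $j<J$, save $\operatorname{sk}F_{a+m_j}$ at strength $k_{j+1}$ only.

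Level $j<J$ stores $k_j$-occurrences of $S[a..a+m_j)$, with sketches of strength $k_{j+1}$. As in Lemma 9, it uses $O(1)$ stores at a time, and keeps an occurrence $t$ at least until time $t+2m_j$.

For each $t\in(a,a+m]$, level $j\le J$ does the following at time $t+m_j$.

1. Obtain $\operatorname{sk}F_t$ at strength $k_j$ from level $j-1$, and stop if this fails. Level $0$ uses the previous running sketch.
2. Decode $D(a,t,m_j)$. If its weight is at most $k_j$, say that $t$ *passes* level $j$.
3. If $t$ passes, recompute $\operatorname{sk}F_t$ by (1), from $D(a,t,m_j)$ and the sketches of $F_a$, $F_{a+m_j}$ and $F_{t+m_j}$. For $j<J$ this gives strength $k_{j+1}$, and we insert the record. For $j=J$ it gives strength $K$.

The levels take $O(k+\log n)$ words in total. Let $a+N$ be the first position to pass level $J$. If there is none, answer "no" to every query.

**Lemma 11.** Suppose the smallest $k$-period $p^*$ is at most $m$. With probability at least $199/200$, $N$ exists and $N\le p^*$.

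*Proof.* We use the covering argument of the one-sided Hardy–Littlewood maximal inequality. Let $M=\{i:S[i]\ne S[i+p^*]\}$. Call $a$ *bad* if $|M\cap[a,a+\ell)|>200k\ell/W$ for some $\ell\ge1$.

Take the leftmost bad point with such an interval, then the leftmost bad point beyond that interval, and so on. The chosen intervals are disjoint and cover all bad points. Since $|M|\le k$, their total length is at most $W/200$.

If $a$ is not bad, then $\|D(a,a+p^*,m_j)\|\le k_j$ for every $j$. By induction, $a+p^*$ passes every level. ∎

At time $\tau=a+m+N$, we hold a frame on $[a,\tau)$ with step $N$ and weight at most $k_J$. Let $b$ be its base word, and define $B_t$ as in Section 3.2.

**Lemma 12.** Let $p$ be a $k$-period with $N\le p\le m$.

* (a) $\|\nabla_sb\|=O(k)$ for every multiple $s$ of $p$ with $|s|\le n$.
* (b) $S$ differs from $b$ in $O(k)$ positions of any window $[v,v+N)\subseteq[0,n)$.

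*Proof.* At most $k$ classes modulo $p$ are nonconstant, and a window of length $N\le p$ meets each class at most once. Therefore
$$\|D(u,v,N)\|\le k\quad\text{whenever }u\equiv v\pmod p.\tag{5}$$
For a multiple $s\in[0,m]$ of $p$, equation (5) and Lemma 7(a) give $\|\nabla_sb\|\le k+2k_J$. The function $s\mapsto\|\nabla_sb\|$ is even and subadditive. The largest multiple of $p$ in $[0,m]$ exceeds $m/2$. So every multiple in $[0,n]$ is a sum of at most $2n/m+1=O(1)$ multiples in $[0,m]$. This proves (a).

For (b), choose $u\in[a,a+p)$ with $u\equiv v\pmod p$. The window of $S$ at $v$ is within Hamming distance $k$ of the window at $u$, by (5). That window lies in the frame, so it is within distance $k_J$ of $B_u$. Finally, $\|B_v-B_u\|=O(k)$ by (a). ∎

### Stage 2: read one more block

We have $\tau+N\le a+3m<n$. Obtain $\operatorname{sk}B_\tau$ by Lemma 7(c). For $s=0,\dots,N-1$, at time $\tau+s$, try to decode
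$$A_s=(x^N-1)\,x^{-\tau}(F_{\tau+s}-F_\tau)+(1-x^s)B_\tau .$$
Whatever the new letters are,
$$A_s\equiv(1-x^s)B_\tau\equiv\sum_{i<N}(\nabla_sb)(\tau+i)\,x^{i+s}\pmod{x^N-1}.$$
So a successful decoding gives the true $\nabla_sb$, of weight at most $K$. Insert it into a shift dictionary with threshold $K$.

If $S$ agreed with $b$ on $[\tau,\tau+s)$, then $A_s$ would equal $x^s(B_{\tau+s}-B_\tau)$, whose weight is $\|\nabla_sb\|$. Each disagreement changes two coefficients of $A_s$. For $C$ large enough, Lemma 12 therefore implies:

> (∗) For every $k$-period $p\in[N,m]$ and every multiple $s$ of $p$ with $|s|\le n$, the shift $s\bmod N$ is inserted.

During this stage, save $\operatorname{sk}F_{v_0}$ and $\operatorname{sk}F_{v_1}$, where $v_0,v_1\in[\tau,\tau+N)$ satisfy $v_0\equiv0$ and $v_1\equiv n\pmod N$.

At time $\tau+N$, decode $D(\tau-N,\tau,N)$, using the saved sketches of $F_{\tau-N}=F_{a+m}$ and $F_\tau$. This extends the frame to $[a,\tau+N)$. By Lemma 12(b), the decoding succeeds if some $k$-period lies in $[N,m]$. If it fails, answer "no" to every query.

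For the rest of the stream, only update the running sketch.

### Answering a query $p\le m$

Choose $w_0,w_1\in[a,a+p)$ with $w_0\equiv0$ and $w_1\equiv n\pmod p$. Modulo $N$,
$$w_0-v_0\equiv w_0,\qquad w_1-v_1\equiv w_1-n,\qquad (a+p)-a\equiv p .$$
Each right side is a multiple of $p$ of absolute value at most $n$. Query the dictionary for these three shifts, and answer "no" if a query fails. By (∗), none fails for a $k$-period $p\ge N$.

Lemma 7(c) now gives the sketches of $F_{w_0}$, $F_{w_1}$ and $F_{a+p}$. Hence we have the sketches of
$$U_j=x^{-w_j}\bigl(F_{a+p}-F_{w_j}+x^p(F_{w_j}-F_a)\bigr),\qquad j=0,1 .$$
The polynomial $U_j$ has degree less than $p$. Its coefficient $U_j[i]$ is the letter of $S[a..a+p)$ whose position is congruent to $w_j+i$ modulo $p$. Decode
$$G=(1-x^p)F_n-U_0+x^nU_1 .$$
Its coefficients are
$$G_i=\begin{cases}S[i]-U_0[i],&0\le i<p,\\ S[i]-S[i-p],&p\le i<n,\\ U_1[i-n]-S[i-p],&n\le i<n+p.\end{cases}$$
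The middle range is exactly $D(0,p,n-p)$. Each outer range compares two letters of $S$ from the same class modulo $p$, once per class. So if $p$ is a $k$-period, then $\|G\|\le3k\le K$.

If decoding reports a larger weight, answer "no". Otherwise the middle range decides the query and gives the witness.

A "yes" answer is always correct. By Lemma 11, with probability at least $199/200$, every $k$-period $p\le m$ is accepted. Including the error of the sketches, the success probability is at least $0.99$. The space is $O(k+\log n)$ words, and the time bounds follow from Lemmas 6–8.

### Two passes

For $\gamma<1/2$, take $W=n-2m$ and run Stage 1 in the first pass. In the second pass, run Stage 2 on the block $[a,a+N)$ in place of $[\tau,\tau+N)$. This block agrees with $b$ and already lies in the frame, so no extension is needed. Lemma 12, statement (∗) and the query procedure are unchanged. ∎

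## 7. Lower bounds: proof of Theorem 4

Suppose that no answer is correct for two of some $T$ inputs. By averaging, we can fix all random choices so that the algorithm is correct on at least $2T/3$ of them. These inputs must leave distinct final memory states. So $\log_2T-O(1)$ bits are needed, whatever the number of passes.

**(a)** Let $L=\lfloor\log_2(n/k)\rfloor-1\ge1$. Choose arbitrary words $X_1,\dots,X_L\in\{1,\dots,\sigma\}^k$. Let $Y_0$ be empty and let $Y_j=Y_{j-1}X_jY_{j-1}$, so that $|Y_j|=k(2^j-1)$. Set
$$S=\bot^k\;Y_L\;1\cdots1\;Y_L ,$$
with enough ones to make the length $n$.

For $1\le j\le L$, the prefix of $S$ of length $k2^{j-1}$ is $\bot^kY_{j-1}$, and the suffix of that length is $X_jY_{j-1}$. Thus $n-k2^{j-1}$ is a wildcard-period whose only witness is $X_j$. It is also a $k$-period whose mismatch list spells $X_j$.

Any correct answer therefore determines $X_1,\dots,X_L$. Taking $T=\sigma^{kL}$ proves (a).

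**(b)** Let $r=\lceil1/\gamma\rceil$, and let $I$ be the set of integers strictly between $n/(r+1)$ and $n/r$. Then $I\subseteq[1,\gamma n]$ and $|I|=\Omega(n)$. For $P\subseteq I$ with $|P|=\lfloor k/r\rfloor$, define $S$ by:

* $S[0]=2$;
* $S[jp]=\bot$ for $p\in P$ and $1\le j\le r$;
* all other letters are $1$.

For $p\in I$, the class of $0$ modulo $p$ is $\{0,p,\dots,rp\}$. All other classes contain only $1$ and $\bot$. So every $p\in P$ is a wildcard-period.

Now let $p\in I\setminus P$. Every position $jp'$ with $p'\in P$ and $j\ge2$ exceeds $2n/(r+1)\ge n/r>p$. Hence $S[p]=1\ne S[0]$, and $p$ is not a wildcard-period.

The answer therefore determines $P$. For $r\le k\le n^{1-\varepsilon}$, this gives
$$\log_2T=\log_2\binom{|I|}{\lfloor k/r\rfloor}=\Omega(k\log n).\qquad∎$$
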